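\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Complete Subdiagrams and Isomorphisms of Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcounter{remarknum}
\newenvironment{remark}{\addvspace{12pt}\refstepcounter{remarknum}
\noindent{\bf Remark \arabic{remarknum}.}}{\par\addvspace{12pt}}
\newcommand{\Pc}{\mathrm{Pc}}
\begin{document}
\maketitle
\begin{abstract}
The presentation diagram of an Artin group records the braid
relations among its standard generators, and one group may have
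several diagrams. A block of a diagram is a maximal irreducible
complete subdiagram with at least two vertices. Any isomorphism
between two Artin groups is shown to match the blocks of their
diagrams, in such a way that corresponding blocks generate
isomorphic groups. In particular, being free of infinity and being
of FC type are properties of the group and not only of the
diagram. We also show that the roots of a pure element of an Artin
group have finitely many images in the Coxeter group. Together,
these results imply that every Artin group has only finitely many
presentation diagrams, with explicit bounds on their sizes and
labels.
\end{abstract}

\section{Introduction}\label{intro}

Let $S$ be a finite set, and for distinct $s,t\in S$ let
$m(s,t)=m(t,s)\in\{2,3,\ldots,\infty\}$. The corresponding {\it
Artin presentation} is
$$\langle S:\ sts\cdots=tst\cdots\ \ (m(s,t)<\infty)\rangle$$
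where both sides of each relation have $m(s,t)$ letters. If a
group $A$ has such a presentation on a subset $S$, then $A$ is an
{\it Artin group} and $(A,S)$ is an {\it Artin system}. Adding the
relations $s^2=1$ gives the associated Coxeter group $W$. For
$X\subseteq S$, the {\it special subgroups} of $A$ and $W$
generated by $X$ are denoted $A_X$ and $W_X$, and their conjugates
are called {\it parabolic}.

The {\it presentation diagram} $\Gamma(A,S)$ has a vertex for each
generator and an edge labeled $m(s,t)$ for each relation. A set
$X\subseteq S$ is {\it complete} if every two of its elements span
an edge. It is {\it irreducible} if it cannot be partitioned into
two nonempty sets joined to each other by all possible edges, all
labeled 2. The maximal irreducible subsets of $X$ are its {\it
irreducible components}, and they generate the {\it irreducible
factors} of $A_X$. The set $X$ is {\it spherical} if $W_X$ is
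finite. We apply the same adjectives to the conjugates of $A_X$.
The system is {\it free of infinity} if $S$ is complete, and of
{\it FC type} if every complete subset is spherical.

The isomorphism problem asks when two diagrams present the same
group. The twists of Brady, McCammond, M\"uhlherr and Neumann
\cite{BMMN} can change the diagram of a group, and Charney
\cite[Problem 28]{Charney} asked whether any two diagrams of one
group differ by twists. A basic consequence would be that each
Artin group has finitely many diagrams. A related question, posed
by Martin and Vaskou \cite{MV}, is which classes of Artin groups
are invariant under isomorphism. We prove the finiteness statement
for all Artin groups, and we answer the question of Martin and
Vaskou for the free of infinity and FC classes.

By a {\it block} of $(A,S)$ we mean a subset of $S$ that is
maximal among irreducible complete subsets with at least two
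elements. Every edge with label at least 3 lies in a block. A {\it
block subgroup} is a conjugate of $A_X$ for a block $X$. Our main
result says that these subgroups depend on $S$ only up to central
factors.

\begin{theorem}[Main Theorem]\label{main}
Suppose $(A,S)$ and $(A,S')$ are Artin systems for the same group.
For each block subgroup $P$ of $(A,S)$ there is a unique block
subgroup $Q$ of $(A,S')$ with $[P,P]=[Q,Q]$. This correspondence
induces a bijection between the blocks of the two systems.
Corresponding block subgroups $P$ and $Q$ are isomorphic, and
$PZ=QZ$ for some abelian subgroup $Z$ centralizing both. If either
block is spherical, then the two blocks have isomorphic diagrams.
\end{theorem}

\begin{corollary}\label{invariance}
Suppose $(A,S)$ and $(A,S')$ are Artin systems. If one is free of
infinity then so is the other, and if one is of FC type then so is
the other.
\end{corollary}

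Theorem \ref{main} says nothing about the inside of a block that
is not spherical. To control such a block we map one system to the
Coxeter group of the other, and obtain the following.

\begin{theorem}\label{finite}
Suppose $(A,S)$ is an Artin system with $n$ generators and $b$
blocks, and let $L$ be the least common multiple of $60$ and the
labels of $\Gamma(A,S)$. If $(A,S')$ is any Artin system for $A$,
then $|S'|\leq n+bn^2$ and every label of $\Gamma(A,S')$ divides
$2L$. In particular, an Artin group has only finitely many
presentation diagrams.
\end{theorem}

The isomorphism problem has been solved within several classes of
Artin groups. These include the right-angled groups (Droms
\cite{Droms}), the spherical groups (Paris \cite{Paris}), the
groups of large type (Vaskou \cite{Vaskou}), and the spherical and
affine groups taken together (Hughes, Ng, Ragosta, Scherich and
Verberne \cite{HNRSV}). Less is known when the second diagram is
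arbitrary. The right-angled, two-dimensional and large type
classes are invariant under isomorphism (see \cite{MV}), and
Sartori \cite{Sartori} has studied the girth of the diagram as an
invariant. The result closest to theorem \ref{main} is that of
Jones, Mangioni and Sartori \cite{JMS}, who use splittings over
$\mathbb Z$ to match the maximal connected subdiagrams without
separating vertices. For Coxeter groups the isomorphism problem
was recently settled by Fioravanti \cite{Fioravanti}. We do not
solve it for Artin groups; remark \ref{open} describes what is
left.

Mihalik and Tschantz \cite{MT} showed that the maximal complete
special subgroups of a Coxeter group are, up to conjugacy, its
maximal subgroups with Serre's property FA, and so do not depend
on the generating set. We use their method of trapping a subgroup
in a complete parabolic subgroup by means of the splittings
visible in the diagram. M\"oller, Paris and Varghese \cite{MPV}
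have related such splittings of Artin groups to fixed point
properties. The difficulty here is that no nontrivial Artin group
has property FA. As a substitute we use the fact that the center
of a dihedral Artin group has noncentral roots, while parabolic
subgroups are closed under taking roots. The same roots drive the
proof of theorem \ref{finite}.

Our proofs depend on two recent preprints, which establish the
$K(\pi,1)$ conjecture \cite{OAI1} and the parabolic intersection
conjecture \cite{OAI2}. The statements we need are recorded in the
next section.

\section{Parabolic Subgroups}\label{parabolic}

Throughout this section $(A,S)$ is an Artin system with Coxeter
group $W$. The image of $g\in A$ in $W$ is written $\bar g$, and
$g$ is {\it pure} if $\bar g=1$. For $X\subseteq S$, we let
$X^\perp$ be the set of $t\in S-X$ with $m(s,t)=2$ for all $s\in
X$. The {\it rank} of a conjugate of $A_X$ is $|X|$. Centers,
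centralizers and normalizers are denoted by $Z(\cdot)$, $C(\cdot)$
and $N(\cdot)$.

\begin{proposition}\label{int}
\begin{enumerate}
\item {\rm \cite{vdL}} For $X\subseteq S$, $(A_X,X)$ is an Artin
system whose diagram is the induced subdiagram on $X$.
\item {\rm \cite{BP}} A parabolic subgroup of $A$ contained in
$A_X$ is a parabolic subgroup of $(A_X,X)$.
\item {\rm \cite{OAI2}} Any intersection of parabolic subgroups of
$A$ is parabolic.
\end{enumerate}
\end{proposition}

Thus a proper inclusion of parabolic subgroups increases rank, and
each $H\subseteq A$ lies in a smallest parabolic subgroup
$\Pc_S(H)$, its {\it parabolic closure}. Any element normalizing
$H$ normalizes $\Pc_S(H)$. Parabolic closures also exist in $W$,
where the closure of a finite subgroup is finite (see
\cite{Krammer}). We drop the subscript when the system is clear.

By \cite{OAI1}, the Salvetti complex of every Artin system is
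aspherical. This gives the first two parts of the next
proposition, the second by a theorem of Jankiewicz and Schreve
\cite{JS}. The third part is from \cite{BS} and the fourth is the
main theorem of \cite{Paris}.

\begin{proposition}\label{kpi}
\begin{enumerate}
\item $A$ is torsion free, and its cohomological dimension is the
largest size of a spherical subset of $S$.
\item If $S$ is irreducible and not spherical, then $Z(A)=1$.
\item If $S$ is irreducible and spherical, then $Z(A)$ is
generated by a nontrivial positive word. The product of the
elements of $S$ has a central power, and is not itself central if
$|S|\geq2$.
\item Isomorphic spherical Artin groups have isomorphic spherical
diagrams.
\end{enumerate}
\end{proposition}

The homomorphism $A\to\mathbb Z$ sending each generator to 1 is
therefore injective on the center of any irreducible parabolic
subgroup $P$. We often use this in the following form.
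\begin{equation}\label{comm}
\hbox{A commutator of elements of $A$ that lies in $Z(P)$ is
trivial.}
\end{equation}

Call $X\subseteq S$ {\it isolated} if, for every $t\notin X\cup
X^\perp$, the irreducible component of $X\cup\{t\}$ containing $t$
is not spherical. Blocks are isolated, and so are sets with no
spherical irreducible component. The next statement is a special
case of Deodhar's description of the elements conjugating one
special subgroup to another (\cite{Deodhar}; see also \cite[\S
3.1]{Krammer}).

\begin{proposition}\label{deodhar}
If $X$ is isolated, then $N(W_X)=W_X\times W_{X^\perp}$, and $W_X$
lies in a conjugate of $W_Y$ only if $X\subseteq Y$.
\end{proposition}

It follows that distinct blocks give nonconjugate block subgroups.
It also follows that the block subgroups are exactly the maximal
members of the family of irreducible complete parabolic subgroups
of rank at least 2.

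Next we recall the retraction onto a special subgroup. Given a
word $s_1^{\epsilon_1}\cdots s_k^{\epsilon_k}$, with $s_j\in S$
and $\epsilon_j=\pm1$, put $w_j=\bar s_1\cdots\bar s_j$. We say
the $j$th letter {\it crosses} the reflection $w_{j-1}\bar
s_jw_{j-1}^{-1}$. Fix $X\subseteq S$ and write $w_j=v_ju_j$, where
$v_j\in W_X$ and $u_j$ is the shortest element of $W_Xw_j$. The
$j$th letter crosses a reflection of $W_X$ exactly when
$u_{j-1}\bar s_j=\bar t\,u_{j-1}$ for some $t\in X$. In that case
replace the letter by $t^{\epsilon_j}$, and otherwise delete it.
By \cite{CP} and \cite{BP}, this operation on words induces a well
defined map of sets $p_X:A\to A_X$. Three properties are immediate
from the definition.
\begin{itemize}
\item[(a)] $p_X$ is the identity on $A_X$, and the image in $W$ of
the new word is $v_k$.
\item[(b)] A letter that survives crosses the same reflection in
the new word as in the old.
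\item[(c)] What happens to a letter depends only on that letter
and on the image in $W$ of the prefix before it.
\end{itemize}

Let $N_X$ be the group of all $g\in A$ such that $\bar g$
normalizes $W_X$. For $g\in N_X$, the shortest element $d$ of
$W_X\bar g$ permutes the simple roots of $X$. So it induces an
automorphism $d_g$ of the diagram of $X$, and hence of $A_X$. Let
$\mathrm{Aut}(X)$ be the group of diagram automorphisms.

\begin{lemma}\label{retract}
The map $\rho_X(g)=(p_X(g),d_g)$ is a homomorphism $N_X\to
A_X\rtimes\mathrm{Aut}(X)$, and it is the identity on $A_X$.
\end{lemma}

\begin{proof}
An element $u$ is shortest in $W_Xu$ iff $u^{-1}$ sends the simple
roots of $X$ to positive roots. If $d$ is as above and $u$ has
this property, then so does $du$. Hence, when a word for $h\in A$
is read after a word for $g\in N_X$, each $u_j$ is replaced by
$du_j$. The same letters of $h$ survive, and each new letter
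$t^{\pm1}$ is replaced by $d_g(t)^{\pm1}$. Thus
$p_X(gh)=p_X(g)\,d_g(p_X(h))$. For $h\in N_X$ we likewise get
$d_{gh}=d_gd_h$.
\end{proof}

\begin{corollary}\label{normalizer}
If $X$ is isolated, then $N(A_X)=A_X\times K$ for some subgroup
$K$.
\end{corollary}

\begin{proof}
By proposition \ref{deodhar}, $d_g$ is trivial for all $g\in N_X$.
So $\rho_X$ retracts $N(A_X)$ onto its normal subgroup $A_X$, and
we take $K$ to be the kernel.
\end{proof}

The following was proved for spherical groups in \cite{CGGW} and
for groups of large type in \cite{CMV}. We include a proof in
general, since both of our theorems rest on it.

\begin{lemma}\label{roots}
If $P$ is a parabolic subgroup of $A$ and $g^k\in P$ for some
$k\geq1$, then $g\in P$.
\end{lemma}

\begin{proof}
After shrinking and conjugating $P$, we may assume
$P=\Pc(g^k)=A_X$. Then $g$ normalizes $A_X$. Put
$h=p_X(g)^{-1}g$, so that $\rho_X(h)=(1,d_g)$. Since $h$ and $g$
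agree modulo the normal subgroup $A_X$ of $N(A_X)$, we have
$h^k\in A_X$. Therefore $(h^k,1)=\rho_X(h^k)=(1,d_g^k)$, and
$h^k=1$. As $A$ is torsion free, $h=1$ and $g\in A_X$.
\end{proof}

\section{Actions on Trees}\label{trees}

Our reference for group actions on trees is \cite{Serre}, and all
actions are without inversions. If $u,v\in S$ do not span an edge
of the diagram, then
$$A=A_{S-\{u\}}*_{A_{S-\{u,v\}}}A_{S-\{v\}}.$$
Let $T_{u,v}$ be the Bass-Serre tree of this splitting. Its vertex
and edge stabilizers are parabolic, each element of $S$ is
elliptic, and $uv$ is hyperbolic.

\begin{proposition}\label{line}
Suppose $(A,S)$ and $(A,S')$ are Artin systems, and $A$ acts on a
tree $T$ with edge stabilizers that are parabolic for $S'$. If
$X\subseteq S$ is complete, then $A_X$ either fixes a vertex of
$T$ or acts by translations on an invariant line.
\end{proposition}

\begin{proof}
We claim that for $s,t\in X$ there is a nonempty $\langle
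s,t\rangle$-invariant subtree on which the actions of $s$ and $t$
commute. Put $z=(st)^{m(s,t)}$, which is central in $\langle
s,t\rangle$. If $z$ is hyperbolic, then $s$ and $t$ act on its
axis by translations, and the axis will do. If $z$ is elliptic,
its fixed subtree $F$ is invariant under $s$ and $t$. The element
$st$ is also elliptic, so it fixes a point of $F$. By lemma
\ref{roots} it fixes every edge of $F$. Hence $t$ acts on $F$ as
$s^{-1}$, and the claim follows.

Suppose some $s\in X$ is hyperbolic. Its axis lies in every
nonempty $s$-invariant subtree. By the claim, every $t\in X$
preserves this axis and acts on it by a translation. Suppose
instead that all elements of $X$ are elliptic. By the claim, any
two of them have a common fixed point. Finitely many pairwise
intersecting subtrees have a common vertex, so $A_X$ fixes a
vertex.
\end{proof}

\begin{example}
Some hypothesis on the edge stabilizers is needed. The braid group
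$\langle s,t:sts=tst\rangle$ has a complete diagram. It maps onto
$\mathbb Z_2*\mathbb Z_3$, and so acts on a tree with no invariant
vertex or line. Here the edge stabilizers contain $(st)^3$ but not
$st$.
\end{example}

\begin{corollary}\label{trap}
Suppose $(A,S)$ and $(A,S')$ are Artin systems and $M$ is a
complete parabolic subgroup for $S$. Then $\Pc_{S'}([M,M])$ is a
complete parabolic subgroup for $S'$.
\end{corollary}

\begin{proof}
Otherwise $\Pc_{S'}([M,M])$ contains a conjugate of $uv$, for some
$u,v\in S'$ not spanning an edge. By proposition \ref{line},
$[M,M]$ fixes a vertex of $T_{u,v}$. The stabilizer of this vertex
is parabolic for $S'$, so it contains $\Pc_{S'}([M,M])$. This is
impossible, as $uv$ is hyperbolic.
\end{proof}

\section{Proof of the Main Theorem}\label{mainproof}

This section contains two lemmas on normal subgroups, followed by
the proofs of theorem \ref{main} and corollary \ref{invariance}.
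We write $DG=[G,G]$, and $D^jG$ for the $j$th derived subgroup of
$G$.

Suppose $s,t\in S$ and $3\leq m=m(s,t)<\infty$, and let $E=\langle
s,t\rangle$. Then $E/Z(E)$ is $\mathbb Z_2*\mathbb Z_m$ if $m$ is
odd and $\mathbb Z*\mathbb Z_{m/2}$ if $m$ is even. These free
products are not solvable, and their nontrivial normal subgroups
have trivial centralizers. So each $D^jE$ is noncentral, and any
noncentral normal subgroup of $E$ has centralizer $Z(E)$ in $E$.
No parabolic subgroup of rank 1 is normal in $E$, since no
reflection is central in a dihedral group of order $2m$. Hence
every nontrivial normal subgroup of $E$ has parabolic closure $E$.

Call a parabolic subgroup {\it full} if it is complete and none of
its irreducible factors has rank 1. We count the trivial group as
full. A full parabolic subgroup is generated by conjugates of
subgroups $E$ as above.

\begin{lemma}\label{derived}
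If $M$ is full and $j\geq1$, then $\Pc(D^jM)=M$ and
$C(D^jM)=C(M)$, the centralizers being taken in $A$.
\end{lemma}

\begin{proof}
It is enough to treat $M=E$, where the first assertion has just
been noted. If $g$ centralizes $D^jE$, then it normalizes
$\Pc(D^jE)=E$. For $x\in E$, the elements $x$ and $gxg^{-1}$ of
$E$ induce the same automorphism of $D^jE$. So $x^{-1}gxg^{-1}\in
Z(E)$, and this commutator is trivial by (\ref{comm}).
\end{proof}

\begin{lemma}\label{indec}
If $P$ is an irreducible complete parabolic subgroup of rank at
least 2, then $P/Z(P)$ is nontrivial, has trivial center, and is
not a direct product of two nontrivial groups.
\end{lemma}

\begin{proof}
We may assume $P=A_X$. It is not abelian, and by (\ref{comm}) two
elements of $P$ that commute modulo $Z(P)$ commute. This gives the
first two assertions. Suppose $P/Z(P)$ is the direct product of
two subgroups, with preimages $H_1$ and $H_2$ in $P$. Then each
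$H_i$ is the centralizer in $P$ of the other.

Take $s,t\in X$ with $m(s,t)\geq3$, let $E=\langle s,t\rangle$,
and let $z$ generate $Z(E)$. Write $s=s_1s_2$ and $t=t_1t_2$ with
$s_i,t_i\in H_i$. Since $s$ commutes with $z$, each $s_i$ commutes
with $z$ modulo $Z(P)$, and hence commutes with $z$. So $s_i$
normalizes $\Pc(z)=E$, and
$$[s_i,t_i]=[s_i,t]\in E\cap H_i.$$
The groups $E\cap H_1$ and $E\cap H_2$ are commuting normal
subgroups of $E$, so one of them, say the second, is central in
$E$. Then $[s_2,t_2]=1$ by (\ref{comm}), and
$[s,t]=[s_1,t_1]\in H_1$. Thus $DE\subseteq H_1$. It follows that
$H_2$ centralizes $DE$, and so centralizes $E$ by lemma
\ref{derived}. Therefore $s,t\in H_1$.

We have shown that two noncommuting elements of $X$ always lie in
a common $H_i$. No element of $X$ lies in $H_1\cap H_2=Z(P)$. As
$X$ is irreducible, all of $X$ lies in one $H_i$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
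Let $M$ be full for $S$. By corollary \ref{trap}, $\Pc_{S'}(DM)$
is complete. Let $\Phi(M)$ be the product of its irreducible
factors of rank at least 2. Then $\Phi(M)$ is full for $S'$ and
has the same commutator subgroup as $\Pc_{S'}(DM)$, so
\begin{equation}\label{second}
D^2M\subseteq D\Phi(M).
\end{equation}
By lemma \ref{derived}, $\Phi(M)=\Pc_{S'}(D\,\Pc_{S'}(DM))$. Hence
$\Phi$ preserves inclusions and commutes with conjugation. Define
$\Psi$ in the same way, with $S$ and $S'$ exchanged. Two
applications of (\ref{second}) give $D^3M\subseteq\Psi\Phi(M)$,
and so $M\subseteq\Psi\Phi(M)$ by lemma \ref{derived}. Similarly
$M'\subseteq\Phi\Psi(M')$ whenever $M'$ is full for $S'$.

Now suppose $M$ is maximal among the full subgroups for $S$, and
put $M'=\Phi(M)$. Then $\Psi(M')=M$. If $M''\supseteq M'$ is full
for $S'$, then $\Psi(M'')=M$ by maximality, and
$M''\subseteq\Phi\Psi(M'')=M'$. So $M'$ is also maximal. Since
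$\Phi$ and $\Psi$ commute with conjugation, $M$ and $M'$ have the
same normalizer $N$. By (\ref{second}) and lemma \ref{derived},
$C(M')\subseteq C(D^2M)=C(M)$. By symmetry $M$ and $M'$ have the
same centralizer $C$. Let $Z=Z(C)$.

The group $M$ is conjugate to some $A_X$, and $X$ is isolated.
Indeed, if $t\notin X\cup X^\perp$ and the irreducible component
of $X\cup\{t\}$ containing $t$ were spherical, then $X\cup\{t\}$
would generate a larger full subgroup. By corollary
\ref{normalizer}, $N=M\times K$. Thus $C=Z(M)\times K$ and
$Z=Z(M)\times Z(K)$, and the centralizer of $C$ in $N$ is $MZ$.
The same reasoning applies to $M'$, so
$$MZ=M'Z.$$

Let $P_i$ and $Q_j$ be the irreducible factors of $M$ and $M'$.
The group $G=MZ/Z$ is the direct product of the subgroups
$P_iZ/Z\cong P_i/Z(P_i)$, and also of the subgroups $Q_jZ/Z\cong
Q_j/Z(Q_j)$. By lemma \ref{indec} it has trivial center, so each
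$P_iZ/Z$ is the centralizer in $G$ of the product of the other
factors. A centralizer in a direct product is the product of its
intersections with the factors. So, by lemma \ref{indec} again,
each $P_iZ/Z$ lies in some $Q_jZ/Z$, and conversely. After
renumbering we have $P_iZ=Q_iZ$, and therefore $DP_i=DQ_i$.

Let $P$ be a block subgroup for $S$, and choose a maximal full $M$
containing it. Being irreducible, $P$ lies in an irreducible
factor of $M$, and by maximality it equals this factor. We obtain
an irreducible complete parabolic subgroup $Q$ for $S'$ with
$PZ=QZ$ and $DP=DQ$. Then $Q=\Pc_{S'}(DP)$, which gives
uniqueness. To see that $Q$ is a block subgroup, take a block
subgroup $Q^*\supseteq Q$. By symmetry $DQ^*=DP^*$ for an
irreducible complete parabolic subgroup $P^*$ for $S$. Taking
closures gives $P\subseteq P^*$, so $P=P^*$ and $Q=Q^*$. Thus
$P\mapsto Q$ is a bijection of block subgroups. It commutes with
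conjugation, so it induces a bijection of blocks.

It remains to compare $P$ and $Q$. We know $P/Z(P)\cong Q/Z(Q)$.
By proposition \ref{kpi}, $P/Z(P)$ has torsion if $P$ is
spherical, and otherwise $Z(P)=1$ and $P$ is torsion free. So
either neither group is spherical and $P\cong Q$, or both are
spherical. In the latter case choose a finitely generated subgroup
$Z_0$ of $Z$, containing $Z(P)$ and $Z(Q)$, with $PZ_0=QZ_0$. It
is free abelian. The groups $Z(P)$ and $Z(Q)$ are direct factors
of $Z$, and hence of $Z_0$. Therefore $P\times\mathbb Z^a\cong
Q\times\mathbb Z^{a'}$ for some $a$ and $a'$. Both sides are
spherical Artin groups, so by proposition \ref{kpi}(4) the
diagrams of $P$ and $Q$ are isomorphic. $\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{invariance}:}
Suppose $S$ is complete and $u,v\in S'$ do not span an edge. By
proposition \ref{line}, $A$ fixes a vertex of $T_{u,v}$ or acts by
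translations on a line. Since $A$ is generated by the elliptic
elements of $S'$, it fixes a vertex in either case. But $uv$ is
hyperbolic, so $S'$ must be complete. For the second assertion, a
system is of FC type exactly when all of its blocks are spherical,
and theorem \ref{main} applies. $\Box$

\begin{example}
The subgroup $Z$ in theorem \ref{main} cannot be omitted. Let
$A=\langle s,t:sts=tst\rangle\times\langle c\rangle$. Then
$S=\{s,t,c\}$ and $S'=\{sc,tc,c\}$ both give Artin systems. The
block subgroups $\langle s,t\rangle$ and $\langle sc,tc\rangle$
are distinct normal subgroups with the same commutator subgroup.

Nor can blocks be replaced by maximal complete subsets, as they
can for Coxeter groups. Let $A$ be the direct product of the free
group on $\{u,v\}$ with $\langle c\rangle$, and take
$S=\{u,v,c\}$ and $S'=\{u,uv,c\}$. The subgroup $\langle
uv,c\rangle$ is maximal complete for $S'$, but its parabolic
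closure for $S$ is all of $A$.
\end{example}

\section{Roots and the Coxeter Quotient}\label{quotient}

An irreducible complete diagram has no visible splitting, so the
trees of section \ref{trees} give no information about it. In this
section the Coxeter group takes their place, and the next lemma
takes the place of lemma \ref{roots}. A {\it root} of $z$ is an
element $x$ with $x^k=z$ for some $k\geq1$.

\begin{lemma}\label{fewroots}
Suppose $(A,S)$ is an Artin system and $z\in A$ is pure. Then the
roots of $z$ have only finitely many images in $W$.
\end{lemma}

\begin{proof}
Fix a word for $z$, and let $\Omega$ be the finite set of
reflections that its letters cross. If $x^k=z$, then $\bar x$ has
finite order, so $F=\Pc(\bar x)$ is finite. We show that $F$ is
generated by $\Omega\cap F$. This leaves finitely many
possibilities for $F$, and hence for $\bar x$.

Choose $a\in A$ and $X\subseteq S$ with $\bar aF\bar a^{-1}=W_X$.
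Apply $p_X$ to the word formed by a word for $a$, then the word
for $z$, then the inverse of the word for $a$. Since $z$ is pure,
property (c) shows that the result has the form $yz'y^{-1}$, where
$z'$ comes from the letters of $z$. By property (b), the letters
of $z'$, read after $y$, cross exactly the reflections in
$$\Omega_0=\bar a\,\Omega\,\bar a^{-1}\cap W_X.$$
Let $Y\subseteq X$ be the set of generators occurring in $z'$. The
reflections crossed by any initial segment of a word generate the
same subgroup of $W$ as the letters of that segment, by induction
on its length. Hence $\langle\Omega_0\rangle=\bar yW_Y\bar
y^{-1}$.

The image of $axa^{-1}$ in $W$ lies in $W_X$. On the group of all
elements with this property, $p_X$ is a homomorphism by lemma
\ref{retract}. So
$$p_X(axa^{-1})^k=p_X(aza^{-1})\in yA_Yy^{-1},$$
and $p_X(axa^{-1})\in yA_Yy^{-1}$ by lemma \ref{roots}. By
property (a), $\bar a\bar x\bar a^{-1}$ lies in the parabolic
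subgroup $\bar yW_Y\bar y^{-1}$ of $W_X$. Its parabolic closure is
$W_X$, so $\langle\Omega_0\rangle=W_X$, as required.
\end{proof}

We need some facts about an element $g\in W$ of infinite order.
The infinite irreducible factors of $\Pc(g)$ will be called the
{\it essential factors} of $g$. Their product is conjugate to some
$W_Y$ with $Y$ isolated. By proposition \ref{deodhar}, an element
commuting with $g$ normalizes each essential factor.

For $k\geq1$, the elements $g$ and $g^k$ have the same essential
factors. Indeed, suppose $W_Y$ is the product of those of $g^k$.
Then $g\in W_Y\times W_{Y^\perp}$, and the second coordinate of
$g$ has finite order. So $\Pc(g)$, which contains $W_Y$, is the
product of $W_Y$ and a finite group.

We also use a theorem of Krammer \cite[Corollary 6.3.10]{Krammer}:
if $W$ is irreducible, infinite and not affine, and $\Pc(g)=W$,
then $\langle g\rangle$ has finite index in its centralizer.

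\begin{proposition}\label{pairs}
Suppose $(P,J)$ is an Artin system with $J$ complete, and $(A,S)$
is an Artin system whose Coxeter group $W$ is irreducible,
infinite and not affine. If $f:P\to A$ is an epimorphism, then the
images in $W$ of any two elements of $J$ generate a finite group.
\end{proposition}

\begin{proof}
For $x\in P$, write $\bar x$ for the image of $f(x)$ in $W$. For
distinct $s,t\in J$, let $z=z_{s,t}=(st)^{m(s,t)}$, which is
central in $\langle s,t\rangle$.

Suppose first that $\bar z$ has finite order. All conjugates of
$st$ in $\langle s,t\rangle$ are mapped by $f$ to roots of a
single pure power of $f(z)$. Lemma \ref{fewroots} then gives the
following.
\begin{itemize}
\item[($*$)] If $\bar z$ has finite order, then $\bar s\bar t$ has
finitely many conjugates in $\langle\bar s,\bar t\rangle$. In
particular, some positive power of $\bar s$ commutes with $\bar
s\bar t$, and hence with $\bar t$.
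\end{itemize}
This holds for any homomorphism from $\langle s,t\rangle$ to an
Artin group.

Assume that $\bar s$ has infinite order for some $s\in J$, and let
$U$ be an essential factor of $\bar s$. We claim that $\bar t$
normalizes $U$ for every $t\in J-\{s\}$. If $\bar z$ has finite
order, this follows from ($*$). Otherwise, after conjugating $f$,
the product of the essential factors of $\bar z$ is some $W_Y$.
Both $\bar s$ and $\bar t$ lie in $W_Y\times W_{Y^\perp}$, so $U$
lies in an essential factor $V$ of $\bar z$ or in $W_{Y^\perp}$.

In the first case we use that $\bar z$ commutes with $\bar s$, and
so lies in $N(U)$. By proposition \ref{deodhar}, $N(U)$ is a
parabolic subgroup with $U$ as a direct factor. It contains the
irreducible parabolic subgroup $V\supseteq U$. Hence $V=U$, and
$\bar t$ normalizes $U$.

In the second case, lemma \ref{retract} shows that
$p_{Y^\perp}\circ f$ is a homomorphism from $\langle s,t\rangle$
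to $A_{Y^\perp}$. The induced map to $W_{Y^\perp}$ is projection
to the second coordinate, and there $\bar z$ has finite order. By
($*$), the second coordinate of $\bar t$ commutes with a power of
the second coordinate of $\bar s$, which has $U$ as an essential
factor. Since $W_Y$ centralizes $U$, the claim follows.

So $U$ is normal in $W$, and $U=W$ as $W$ is irreducible. By
Krammer's theorem, $\langle\bar s\rangle$ has finite index in its
centralizer. If $\bar z_{s,t}$ has infinite order, it therefore
has a nontrivial power in common with $\bar s$, and $\bar t$
commutes with that power. If $\bar z_{s,t}$ has finite order, then
$\bar t$ commutes with a power of $\bar s$ by ($*$). Hence some
nontrivial power of $\bar s$ is central in $W$. An infinite
irreducible Coxeter group has trivial center, so this is a
contradiction. Thus $\bar s$ has finite order for every $s\in J$.

The group $W$ acts properly and cocompactly on a CAT(0) space (see
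\cite{Davis}). If $\bar z$ had infinite order, translation along
its axes would give a homomorphism from its centralizer to
$\mathbb R$ that is nonzero on $\bar z$ (see \cite[II.6.8 and
II.6.12]{BH}). This is impossible, since $\bar z$ is a word in the
torsion elements $\bar s$ and $\bar t$ of that centralizer. So
($*$) applies, and $\bar s\bar t$ is an element of finite order
with finitely many conjugates in $\langle\bar s,\bar t\rangle$. By
Dicman's lemma \cite[14.5.7]{Robinson}, these conjugates generate
a finite normal subgroup. The quotient is generated by $\bar s$,
so $\langle\bar s,\bar t\rangle$ is finite.
\end{proof}

\section{Counting Diagrams}\label{counting}

We now bound the diagram of a single block, and then combine this
bound with the main theorem.

\begin{proposition}\label{bound}
In the situation of proposition \ref{pairs}, let $d$ be the
largest size of a spherical subset of $S$, and let $L$ be a common
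multiple of $60$ and the labels of $\Gamma(P,J)$. Then $|S|\leq
d\,|J|$ and every label of $\Gamma(A,S)$ divides $2L$.
\end{proposition}

\begin{proof}
For $s,t\in J$ put $F_s=\Pc(\bar s)$ and $F_{s,t}=\Pc(\{\bar
s,\bar t\})$. These parabolic subgroups of $W$ are finite by
proposition \ref{pairs}, and the $F_s$ generate $W$. Let $V$ be
the geometric representation of $W$, of dimension $|S|$, with its
bilinear form $B$. Each $F_s$ is generated by at most $d$
reflections. The root vectors of any set of reflections generating
$W$ span $V$, since $W$ acts trivially on the quotient by their
span. Hence $|S|\leq d\,|J|$.

We claim that if $r\in F_s$ and $r'\in F_t$ are reflections
(possibly with $s=t$), then the order of $rr'$ divides $L$. In an
irreducible finite Coxeter group of rank at least 3, a product of
two reflections has order at most 5. So we may assume that $r$ and
$r'$ lie in an irreducible factor $E$ of $F_{s,t}$ that is
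dihedral of order at least 12. For the same reason, $E$ is an
irreducible factor of every finite parabolic subgroup containing
it.

If $E\subseteq F_s$, then $E$ is normal in $F_{s,u}$ for every
$u\in J$, and hence normal in $W$. This is impossible, as $W$ is
infinite and irreducible. So $s\neq t$, and the parabolic subgroup
$F_s\cap E$ is $\langle r\rangle$. Since $F_s$ is the parabolic
closure of $\bar s$, the projection of $\bar s$ to the factor $E$
is $r$. Likewise $\bar t$ projects to $r'$. Thus $r$ and $r'$
satisfy the braid relation of length $m(s,t)$, which says
$(rr')^{m(s,t)}=1$. This proves the claim.

Consequently, if $\alpha$ and $\beta$ are unit root vectors for
reflections in $\bigcup_sF_s$, then $2B(\alpha,\beta)$ is twice
the cosine of a multiple of $\pi/L$. It therefore lies in the
cyclotomic field $\mathbb Q(\zeta_{2L})$. The trace on $V$ of a
product of these reflections is an integer polynomial in the
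numbers $2B(\alpha,\beta)$. So every element of $W$ has its trace
in $\mathbb Q(\zeta_{2L})$. If two elements of $S$ span an edge
labeled $m$, their product has trace $|S|-2+2\cos(2\pi/m)$. Hence
$\cos(2\pi/m)\in\mathbb Q(\zeta_{2L})$.

Let $e=\gcd(m,2L)$. By Galois theory, every unit modulo $m$ that
is congruent to 1 modulo $e$ is congruent to $\pm1$ modulo $m$. If
$e\leq2$, this forces $\varphi(m)\leq2$, so that $m$ divides 12.
If $e>2$, it forces $\varphi(m)=\varphi(e)$, so that $m=e$, or
$m=2e$ with $e$ odd. The last case cannot occur because $2L$ is
even. In all cases $m$ divides $2L$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{finite}:}
By theorem \ref{main}, $(A,S')$ has $b$ blocks. Let $J'$ be one of
them, and let $J$ be the corresponding block of $(A,S)$, so that
$A_J\cong A_{J'}$ and $n\geq2$. We show that $|J'|\leq n^2$ and
that the labels in $J'$ divide $2L$.

If $J'$ is spherical, then $J$ and $J'$ have isomorphic diagrams.
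Otherwise, let $d$ be the largest size of a spherical subset of
$J'$. This is the cohomological dimension of $A_{J'}\cong A_J$, so
$d\leq n$. If $J'$ is affine, then $|J'|=d+1\leq n^2$ and its
labels lie in $\{2,3,4,6\}$. If $J'$ is not affine, we apply
proposition \ref{bound} to an isomorphism $A_J\to A_{J'}$.

Every edge of $\Gamma(A,S')$ with label at least 3 lies in a
block, so all labels divide $2L$. At most $bn^2$ elements of $S'$
lie in blocks. Each remaining element meets only edges labeled 2,
and so generates its own infinite cyclic summand of the
abelianization of $A$. There are at most $n$ such elements.
$\Box$

\medskip

Applying theorem \ref{finite} in both directions shows that the
set of primes $p\geq7$ dividing some label depends only on the
group. We also obtain the following.

\beg\begin{corollary}
There is an algorithm which, given a presentation diagram, writes
down a finite list containing every presentation diagram of the
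same Artin group. For each fixed Artin group $A$, there is an
algorithm deciding whether a given diagram presents $A$.
\end{corollary}

\begin{proof}
List all diagrams satisfying the bounds of theorem \ref{finite}.
For a fixed $A$, the diagrams presenting $A$ form a finite set up
to isomorphism, and membership in a finite set is decidable.
\end{proof}

\begin{remark}\label{open}
The second algorithm is not produced uniformly in $A$, because we
cannot tell which diagrams on the list actually present $A$. We do
not know whether isomorphic Artin groups with irreducible complete
diagrams must have isomorphic diagrams, or even the same number of
generators. By theorem \ref{main}, a positive answer to the first
question would make the list of diagrams of blocks an isomorphism
invariant of every Artin group.
\end{remark}

\end{document}
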